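# A short proof of the order 1/2 error estimate for the upwind scheme with Sobolev velocity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schlichting and Seis proved that the explicit upwind scheme on a Cartesian mesh converges with weak order 1/2 for continuity equations with Sobolev velocity fields. We give a short deterministic proof of their theorem at full strength. We expand a square over one time step, apply $\log(1+s)\le s$, and sum. Only the first two moments of a single jump of the scheme are needed.

## 1. The theorem

Let $\mathcal T$ be a finite set of closed cells of a Cartesian grid in $\mathbb R^d$ with spacings $h_1,\dots,h_d$. The domain $\Omega$ is the interior of their union, assumed connected. Every cell has diameter $h$. We write $x_K$ for the centre of a cell $K$ and $\langle f\rangle_K$ for the average of $f$ over $K$. If $K$ and $L$ share a face $K|L$, we write $K\sim L$, and $\nu_{KL}$ is the unit normal from $K$ to $L$.

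Let $1<p\le\infty$ and $1/p+1/q=1$. Assume that $\rho_0\in L^q(\Omega)$ and
$$
u\in L^1(0,T;L^\infty\cap W^{1,p}(\Omega)),\qquad u\cdot\nu=0\ \text{on }\partial\Omega,\qquad
\Lambda:=\exp\|(\operatorname{div}u)^-\|_{L^1L^\infty}<\infty .
$$
Set $u=0$ for $t>T$. Let $\rho$ be the DiPerna–Lions solution of $\partial_t\rho+\operatorname{div}(u\rho)=0$ with datum $\rho_0$.

For a time step $\tau>0$, put $t_n=n\tau$ and $I_n=[t_n,t_{n+1})$. For $L\sim K$ define
$$
F^n_{KL}=\frac1{|K|}\int_{I_n}\int_{K|L}u\cdot\nu_{KL},\qquad
P^n_{KL}=(F^n_{KL})^+ .
$$
Put $P^n_{KK}=1-\sum_{L\sim K}P^n_{KL}$, and let all other entries be zero. The explicit upwind scheme is
$$
\rho^0_K=\langle\rho_0\rangle_K,\qquad \rho^{n+1}_L=\sum_K\rho^n_KP^n_{KL},\qquad \rho_h=\rho^n_K\ \text{on }I_n\times K .
$$
We assume the CFL condition $P^n_{KK}\ge0$. Thus each row of $P^n$ is nonnegative and sums to one.

The error is measured by
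$$
\mathcal D_r(f_1,f_2)=\inf_\pi\iint\log\Big(1+\frac{|x-y|}r\Big)\,d\pi(x,y),
$$
where $\pi$ ranges over measures with marginals $(f_1-f_2)^+$ and $(f_1-f_2)^-$. Finally, set
$$
a_n=\int_{I_n}\|u(s)\|_\infty\,ds,\qquad U=\sum_na_n=\|u\|_{L^1L^\infty},\qquad
\ell=h+\max_na_n,\qquad \sigma=\sqrt{\ell(\ell+U)} .
$$

**Theorem.** *There is a constant $C=C(\Omega,p)$ such that, for all $r>0$ and $t\in[0,T]$,*
$$
\mathcal D_r(\rho(t),\rho_h(t))\le\Big(\log\Big(1+\frac\sigma r\Big)+3d\Big)\|\rho_0\|_1+C\Lambda^{1/p}\|\rho_0\|_q\|\nabla u\|_{L^1L^p}. \tag{1}
$$

Schlichting and Seis also assume a second CFL condition, $a_n\le\kappa h$. It gives $\sigma\le(1+\kappa)(\sqrt{hU}+h)$. Hence (1) implies the main theorem of [13]:
$$
\mathcal D_r(\rho(t),\rho_h(t))\le C(\Omega,p,\kappa)\Big(1+\frac{\sqrt{hU}+h}r\Big)\Big(\|\rho_0\|_1+\Lambda^{1/p}\|\rho_0\|_q\|u\|_{L^1W^{1,p}}\Big). \tag{2}
$$

## 2. Earlier work and what is new

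To my knowledge, the only previous proof of (2) is the one in [13]. It constructs random characteristics and splits the error into six terms. It controls a martingale through the Burkholder–Davis–Gundy inequality, Doob's inequality and an induction over even moments. It also uses Riesz–Thorin interpolation and Seis's estimate [15] for the time derivative of $\mathcal D_r$.

Later rate estimates concern other schemes. The implicit scheme on unstructured meshes is treated in [14] by energy and weak BV estimates, for $q>1$ and $u$ bounded in space and time. Diffusion is added in [12], and a Lagrangian scheme is studied in [5].

**The new contribution is the proof.** It uses none of the tools just listed, and it treats signed data and all exponents at once. The cost $\log(1+|z|/r)$ has a kink at zero, and [13] subtracts the accumulated numerical noise and estimates it separately. We propagate $\log(1+|z|^2/\sigma^2)$ instead. Numerical diffusion then costs at most $4d\ell a_n/\sigma^2$ in step $n$, and these costs sum to at most $4d$. The distance $\mathcal D_r$ enters only at the end. As a by-product, the constant does not depend on the aspect ratio of the cells.

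The ingredients have clear precedents:

- Reading $P^n$ as a transition matrix comes from Delarue and Lagoutière [7].
- Delarue, Lagoutière and Vauchelet [8] use the one-step kernel deterministically, with quadratic cost, for one-sided Lipschitz velocities.
- Combining a logarithm with maximal functions comes from Crippa and De Lellis [6].
- The function $\log(1+|z|^2/\sigma^2)$ is a standard companion of Itô's formula for rough drifts; see [3, 4, 11]. Step 4 below is a discrete counterpart of that computation.

The proof in [13] works on Lipschitz domains (see its Section 3 and the Sobolev extension in its Section 6.2). Section 4 below is the complete proof in that setting. The wording of the theorem also allows non-Lipschitz unions of boxes, for instance with two boxes meeting only along an edge. The appendix covers these additional domains and is not otherwise needed.

## 3. Three standard facts

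All three facts are also used in [13], and none concerns the scheme. Fix a Borel representative of $u$ with $|u(t,x)|\le\|u(t)\|_\infty$.

**(A) The flow** [9, 1, 2]. We have $\rho(t)=(\phi_t)_\#\rho_0$, where the regular Lagrangian flow $\phi_t:\Omega\to\overline\Omega$ satisfies
$$
\phi_t(x)=x+\int_0^tu(s,\phi_s(x))\,ds\quad\text{for a.e. }x\text{ and all }t,\qquad (\phi_t)_\#dx\le\Lambda\,dx .
$$
In particular, $\|f\circ\phi_t\|_p\le\Lambda^{1/p}\|f\|_p$. The whole-space theory applies because the extension of $u$ by zero is BV in space, with divergence $\mathbf 1_\Omega\operatorname{div}u$.

**(B) The pointwise Sobolev inequality** [10, 16]. If $\Omega$ is Lipschitz, there is a measurable $g\ge|\nabla u|$ such that
$$
|u(t,x)-u(t,y)|\le|x-y|\,\big(g(t,x)+g(t,y)\big),\qquad \|g\|_{L^1L^p}\le C(\Omega,p)\|\nabla u\|_{L^1L^p}.
$$
One extends $u(t)-\langle u(t)\rangle_\Omega$ to $\mathbb R^d$ and takes for $g(t)$ a multiple of the maximal function of its gradient. We put $g=\infty$ on the exceptional null set, so the inequality holds for all $t$ and all $x\ne y$.

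**(C) Kantorovich–Rubinstein duality** [17, Theorem 1.14]. If $\int f_1=\int f_2$, then
$$
\mathcal D_r(f_1,f_2)=\sup\Big\{\int\zeta\,(f_1-f_2)\ :\ |\zeta(x)-\zeta(y)|\le\log\Big(1+\frac{|x-y|}r\Big)\text{ on }\overline\Omega\Big\}.
$$

## 4. The proof

In this section $\Omega$ is Lipschitz.

### Step 1. The discrete flow

Let $m^n_K(x)$ be the fraction of the mass starting at $x$ that the scheme places in $K$ at time $t_n$:
$$
m^0_K=\mathbf 1_K,\qquad m^{n+1}_L=\sum_Km^n_KP^n_{KL}.
$$
By induction,
$$
m^n_K\ge0,\qquad \sum_Km^n_K=1\ \text{a.e.},\qquad |K|\rho^n_K=\int m^n_K\,\rho_0 . \tag{3}
$$
Since $F^n_{KL}=-F^n_{LK}$, the divergence theorem and the boundary condition give
$$
\sum_KP^n_{KL}=1-\sum_{K\sim L}F^n_{LK}=1-\int_{I_n}\langle\operatorname{div}u\rangle_L\,ds\le\exp\int_{I_n}\|(\operatorname{div}u)^-\|_\infty\,ds .
$$
A second induction gives $\int m^n_K\le\Lambda|K|$. By Jensen's inequality,
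$$
\Big\|\sum_Km^n_K\langle f\rangle_K\Big\|_p\le\Lambda^{1/p}\|f\|_p . \tag{4}
$$
For $p=\infty$, this is immediate from (3).

### Step 2. Two moments of one jump

Fix $n$ and $K$, and let $w=\int_{I_n}u(s,\cdot)\,ds$. We claim that
$$
\sum_LP^n_{KL}|x_L-x_K|^2\le2dh\,a_n,\qquad
\Big|\sum_LP^n_{KL}(x_L-x_K)-\langle w\rangle_K\Big|\le h\,\langle|\nabla w|\rangle_K . \tag{5}
$$

Let $A_i$ and $B_i$ be the averages of $w_i$ over the upper and lower faces of $K$ normal to $e_i$. The jumps $h_ie_i$ and $-h_ie_i$ have weights $A_i^+/h_i$ and $B_i^-/h_i$. This includes boundary faces, where the average is zero. Since $|A_i|,|B_i|\le a_n$, the first bound follows.

The average of $w_i$ over a cross-section of $K$ normal to $e_i$ is an absolutely continuous function of the $i$-th coordinate. It runs from $B_i$ to $A_i$ and passes through its own mean $c_i=\langle w_i\rangle_K$. Hence
$$
|A_i-c_i|+|B_i-c_i|\le h_i\,\langle|\partial_iw_i|\rangle_K . \tag{6}
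$$
The $i$-th component of the mean jump is $A_i^+-B_i^-$. It differs from $c_i=c_i^+-c_i^-$ by at most the left side of (6). Summing over $i$ and using $\sum_ih_i|\partial_iw_i|\le h|\nabla w|$ proves the second bound.

### Step 3. Expand the square

Fix a trajectory $X_s=\phi_s(x)$ as in (A), and put
$$
z=X_{t_n}-x_K,\qquad \Gamma^n_K=\int_{I_n}\big(g(s,X_s)+\langle g(s)\rangle_K\big)\,ds .
$$
The key estimate is
$$
\boxed{\ \sum_LP^n_{KL}|X_{t_{n+1}}-x_L|^2\le|z|^2+4\big(|z|^2+\ell^2\big)\Gamma^n_K+4d\ell a_n .\ } \tag{7}
$$

To prove it, write $X_{t_{n+1}}-x_L=z+\Delta_L$, where
$$
\Delta_L=\int_{I_n}u(s,X_s)\,ds-(x_L-x_K).
$$
The trajectory travels at most $a_n$ during $I_n$, so
$$
|X_s-y|\le|z|+\ell\qquad\text{for }s\in I_n,\ y\in K. \tag{8}
$$
Apply (B) to $X_s$ and $y$, average over $y\in K$, and integrate over $I_n$. This gives
$$
\Big|\int_{I_n}u(s,X_s)\,ds-\langle w\rangle_K\Big|\le(|z|+\ell)\,\Gamma^n_K .
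$$
Also $\langle|\nabla w|\rangle_K\le\Gamma^n_K$. Therefore (5) yields
$$
\Big|\sum_LP^n_{KL}\Delta_L\Big|\le(|z|+2\ell)\,\Gamma^n_K,\qquad
\sum_LP^n_{KL}|\Delta_L|^2\le2a_n^2+4dh\,a_n\le4d\ell a_n . \tag{9}
$$
Now expand $|z+\Delta_L|^2$ and use $2|z|(|z|+2\ell)\le4(|z|^2+\ell^2)$. This proves (7).

### Step 4. Take logarithms and sum

Let $\Phi(a)=\log(1+a^2/\sigma^2)$. The inequality $\log(1+s)\le s$ gives
$$
\Phi(b)-\Phi(a)\le\frac{b^2-a^2}{\sigma^2+a^2}.
$$
Since $\ell\le\sigma$, it follows from (7) that
$$
\sum_LP^n_{KL}\Phi(|X_{t_{n+1}}-x_L|)\le\Phi(|X_{t_n}-x_K|)+4\Gamma^n_K+\frac{4d\ell a_n}{\sigma^2}.
$$
Multiply by $m^n_K(x)$ and sum over $K$. The quantity
$$
E_n(x)=\sum_Km^n_K(x)\,\Phi(|\phi_{t_n}(x)-x_K|)
$$
then satisfies
$$
E_{n+1}\le E_n+4\sum_Km^n_K\Gamma^n_K+\frac{4d\ell a_n}{\sigma^2}.
$$
We have $E_0\le1$ and $\sum_n\ell a_n=\ell U\le\sigma^2$. Thus, for every $n$ and a.e. $x$,
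$$
E_n(x)\le5d+4G(x),\qquad
G(x):=\sum_k\int_{I_k}\Big(g(s,\phi_s(x))+\sum_Km^k_K(x)\langle g(s)\rangle_K\Big)ds . \tag{10}
$$
By Minkowski's inequality, (A) and (4),
$$
\|G\|_p\le2\Lambda^{1/p}\|g\|_{L^1L^p}. \tag{11}
$$

### Step 5. Integrate against the datum

Let $t\in I_n$, and let $\zeta$ be admissible in (C). By (A) and (3),
$$
\int\zeta\,(\rho(t)-\rho_h(t))=\int\rho_0(x)\sum_Km^n_K(x)\big(\zeta(\phi_t(x))-\langle\zeta\rangle_K\big)\,dx . \tag{12}
$$
Taking $\zeta=1$ shows that the two masses agree, so (C) applies.

For $y\in K$, (8) gives $|X_t-y|\le|z|+\sigma\le\sqrt2\,\sigma e^{\Phi(|z|)/2}$. Consequently
$$
|\zeta(X_t)-\langle\zeta\rangle_K|\le\log\Big(1+\frac\sigma r\Big)+\frac12+\frac12\Phi(|z|).
$$
Insert this in (12), use (10), and take the supremum over $\zeta$:
$$
\mathcal D_r(\rho(t),\rho_h(t))\le\int|\rho_0|\Big(\log\Big(1+\frac\sigma r\Big)+3d+2G\Big)dx .
$$
Hölder's inequality, (11) and (B) give (1). ∎

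## Appendix. Unions of boxes that are not Lipschitz

On these domains (B) can fail. We use the inner distance $d_\Omega(x,y)\ge|x-y|$, the infimum of the lengths of paths in $\Omega$ from $x$ to $y$.

It suffices to prove (7) with distances measured by $d_\Omega$, with a constant $C$ in place of the first factor $4$, and with a function $g$ obeying the norm bound in (B). Steps 4 and 5 then apply with $d_\Omega(\phi_{t_n}(x),x_K)$ in the definition of $E_n$.

Define the distance to a wall in direction $i$ by
$$
\delta_i(x)=\inf\{d_\Omega(x,y)+|s|:\ y\in\Omega,\ y+se_i\notin\Omega\}.
$$
This function is 1-Lipschitz for $d_\Omega$. Both $d_\Omega$ and $\delta_i$ are bounded.

**A replacement for (B).** Let $M$ be the spatial maximal function of $\mathbf 1_\Omega|\nabla u|$. We claim that $g=C(\Omega)M$ satisfies, at Lebesgue points of $u=u(t,\cdot)$,
$$
|u(x)-u(y)|\le d_\Omega(x,y)\big(g(x)+g(y)\big),\qquad |u_i(x)|\le\delta_i(x)\,g(x). \tag{13}
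$$
As before, we set $g=\infty$ elsewhere. The norm bound on $g$ is the maximal theorem.

Fix one Cartesian mesh of $\Omega$, independently of $\mathcal T$. Given a path of length $\lambda\le C$ starting at $x$, refine this mesh dyadically until its boxes have diameter comparable to $\lambda$. Consider the closed boxes that meet the path at a point of $\Omega$. There are at most $C$ of them, and they lie in $\overline\Omega$. They are connected through common faces, because the boxes containing any one point are.

For two such boxes sharing a face, Poincaré's inequality gives $|\langle u\rangle_Q-\langle u\rangle_{Q'}|\le C\lambda M(x)$. Telescoping over dyadic boxes shrinking to $x$ gives the same bound for $|u(x)-\langle u\rangle_Q|$ when $x\in Q$. Hence all these boxes satisfy
$$
|u(x)-\langle u\rangle_Q|\le C\lambda M(x).
$$
Applying this at both ends of a nearly shortest path proves the first part of (13).

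For the second part, take a path of length $\lambda\le2\delta_i(x)$ that stays in $\Omega$ until it reaches $\partial\Omega$ along a segment parallel to $e_i$. That segment reaches a grid box disjoint from $\Omega$ through a face normal to $e_i$. The box $Q$ on the near side of this face meets the path in $\Omega$. Since $u_i=0$ on the face, $|\langle u_i\rangle_Q|\le C\lambda\langle|\nabla u|\rangle_Q\le C\lambda M(x)$. This proves (13).

**Almost every trajectory stays in $\Omega$.** Let $\delta=\operatorname{dist}(\cdot,\Omega^c)$. For a.e. $x\in\Omega$ we have $\nabla\delta(x)=(x-\xi)/\delta(x)$, where $\xi$ is a nearest point of $\Omega^c$. If $x_i\ne\xi_i$, then $\xi+(x_i-\xi_i)e_i$ lies in the open ball $B(x,\delta(x))\subset\Omega$, so $\delta_i(x)\le2\delta(x)$. Thus (13) gives $|u\cdot\nabla\delta|\le Cg\delta$ a.e.

By (A), along a.e. trajectory this inequality holds at a.e. time, and $g$ is integrable. Gronwall's inequality gives $\delta(X_s)>0$ for all $s$. In particular, (8) holds for $d_\Omega$, and (9) holds with $|z|$ replaced by $Z:=d_\Omega(X_{t_n},x_K)$.

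**The one-step estimate.** Write $X=X_{t_n}$, $X'=X_{t_{n+1}}$ and $R=Z+\ell$. Call direction $i$ *free* if $\delta_i(X)>2dR$, and *blocked* otherwise. Let $\Pi$ and $\Pi^\perp$ be the projections onto the free and blocked directions. Moving one coordinate at a time shows that
$$
y+\Pi b\in\Omega\qquad\text{whenever }d_\Omega(X,y)\le R\text{ and }|b|\le\ell . \tag{14}
$$

For $L=K$ or $L\sim K$, put $v=X'-X$ and $j=x_L-x_K$. Then $\Delta_L=v-j$ and $|\Delta_L|\le\ell$. Let $\gamma:[0,1]\to\Omega$ be a constant-speed path from $x_K$ to $X$ of length at most $R$. By (14), the path $\gamma(\theta)+\Pi(\theta v+(1-\theta)j)$ lies in $\Omega$. Its squared length is at most $\int_0^1|\dot\gamma+\Pi\Delta_L|^2\,d\theta$. Letting the length of $\gamma$ tend to $Z$, we obtain
$$
d_\Omega(X+\Pi v,\,x_K+\Pi j)^2\le Z^2+2z\cdot\Pi\Delta_L+|\Delta_L|^2\le R^2 .
$$

Again by (14), the path $s\mapsto X_s+\Pi(X'-X_s)$ joins $X+\Pi v$ to $X'$ in $\Omega$. Its length is $\alpha=\int_{I_n}|\Pi^\perp u(s,X_s)|\,ds$. Since $j$ is parallel to an axis, the segment from $x_K+\Pi j$ to $x_L$ also lies in $\Omega$. Its length is $\beta_L=|\Pi^\perp j|$. As $\alpha+\beta_L\le R$, it follows that
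$$
d_\Omega(X',x_L)^2\le Z^2+2z\cdot\Pi\Delta_L+|\Delta_L|^2+3R(\alpha+\beta_L). \tag{15}
$$

For blocked $i$, we have $\delta_i\le3dR$ in the interior of $K$ and along $X_s$, $s\in I_n$. So (13) gives $\alpha\le CR\,\Gamma^n_K$ and $|c_i|\le CR\,\Gamma^n_K$. By (6),
$$
\sum_LP^n_{KL}\beta_L=\sum_{i\text{ blocked}}(A_i^++B_i^-)\le CR\,\Gamma^n_K .
$$
Average (15) with the weights $P^n_{KL}$ and use (9). The result is
$$
\sum_LP^n_{KL}\,d_\Omega(X',x_L)^2\le Z^2+C(Z^2+\ell^2)\Gamma^n_K+4d\ell a_n ,
$$
which is the required form of (7). ∎
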